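# A short proof that the two motivic hermitian K-theory spectra agree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Röndigs proved that Kumar's cellular motivic spectrum, built from quaternionic Grassmannians, is equivalent to the hermitian K-theory spectrum of Calmès, Harpaz and Nardin over every quasi-compact quasi-separated scheme. We give a short proof that treats all characteristics at once. Tensoring with the tautological bundle on $\mathrm{HP}^1$ turns homotopy symmetric forms into alternating forms. As a result, the two spectra are the colimits of the even and the odd terms of a single sequence.

## 1. Introduction

Let $\mathrm{KQ}_S$ be the motivic ring spectrum of Calmès, Harpaz and Nardin [CHN]. Let $\mathrm{KQ}'_S$ be Kumar's cellular spectrum [Ku], which extends a construction of Panin and Walter [PW2] to bases where $2$ need not be invertible.

**Theorem** (Kumar–Röndigs [KR, Theorem 2.3]). *For every quasi-compact quasi-separated scheme $S$ there is an equivalence $\mathrm{KQ}'_S\simeq \mathrm{KQ}_S$ in $\mathrm{SH}(S)$. In particular, $\mathrm{KQ}_S$ is cellular.*

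The spectrum $\mathrm{KQ}'$ is built from vector bundles with alternating forms. The spectrum $\mathrm{KQ}$ is built from perfect complexes with forms that are symmetric or skew-symmetric up to coherent homotopy. The difficulty is that the resulting Grothendieck–Witt theories differ when $2$ is not invertible.

### Previous results

Three ways past this difficulty are known to me.

* **Kumar and Röndigs** [KR] orient $\mathrm{KQ}_{\mathbb Z}$ and use Borel classes to construct a comparison map. They show that it is an isomorphism on higher homotopy sheaves. This uses the localization sequence at the prime $2$, Morel's strict $\mathbb A^1$-invariance theorem, the comparison of genuine and homotopy symmetric forms in [CDH3, §1.3], and the Quillen–Suslin theorem.
* **Schlichting** [Sch] proves that genuine and homotopy symmetric Grothendieck–Witt groups agree in degrees $\ge -1$ for finite-dimensional regular Noetherian rings that contain a field or are smooth over a Dedekind domain. As noted in [KR], his work also supplies their comparison step.
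* **Hoyois and Land** [HL, Theorem 1.4] prove Nisnevich descent, blowup excision and a projective bundle formula for the theories of classical forms. They obtain a non-$\mathbb A^1$-invariant motivic spectrum representing these theories and identify its $\mathbb A^1$-localization with $\mathrm{KQ}$.

### What is new

The contribution of this note is the proof. It replaces all the tools just listed by Lemma 1, which factors the Bott map of homotopy symmetric Grothendieck–Witt theory through symplectic K-theory. That lemma holds over every commutative ring. It follows from the identity

$$\omega=\psi-\psi^{t},\qquad \psi(x,y)=x_1y_2+x_3y_4,\tag{1}$$

for the standard symplectic form $\omega$ in four variables.

We need no comparison range, no argument in characteristic $2$, and no orientation of $\mathrm{KQ}_{\mathbb Z}$. We also need no descent or homotopy invariance for symplectic K-theory. The background results we quote are stated in Section 2, and each is also used in [KR]. The unstable comparisons of [KR] and [Sch] are neither used nor reproved.

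Some of the ideas are borrowed. The product of a symmetric and a quadratic complex is quadratic by Ranicki [Ra, §8]. Alternating between orthogonal and symplectic spaces in an $\mathrm{HP}^1$-spectrum is due to Panin and Walter [PW2]. Testing a coefficient over $\mathbb R$, as in Lemma 3, is taken from [KR].

## 2. Notation and background

Both spectra are pulled back from $\operatorname{Spec}\mathbb Z$, by [CHN, Proposition 8.2.1] and [Ku]. So we work over $\mathbb Z$ and drop the subscript. We present motivic spaces by presheaves on smooth affine schemes, and we omit $\Sigma^\infty$ from the notation.

A *symplectic bundle* is a vector bundle with a nondegenerate alternating form. Let $H$ be the standard one of rank $2$. Let $Q=\mathrm{HP}^1$ be the scheme of rank $2$ symplectic subbundles of $H\perp H$, pointed by the first summand. It is the complement of a hyperplane section in $\mathrm{Gr}(2,4)$, so it is smooth and affine, say $Q=\operatorname{Spec}A$. As a pointed motivic space, $Q\simeq S^{4,2}$ [PW2; Ku].

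Let $(U,\omega)\subset H\perp H$ be the tautological bundle on $Q$. Put

$$P=Q\wedge Q,\qquad b=[U]-[H],\qquad W=U\boxtimes U,\qquad \beta=b\boxtimes b .$$

Thus $W$ is a bundle on $Q\times Q$ with a nondegenerate symmetric form.

For a pointed motivic space $F$ and a map $m\colon F\wedge P\to F$, put

$$\operatorname{Tel}(F,m)=\operatorname{colim}\bigl(F\to F\wedge P^{-1}\to F\wedge P^{-2}\to\cdots\bigr)\in \mathrm{SH}(\mathbb Z).$$

This is the motivic spectrum associated with the $P$-spectrum $(F,F,\dots)$ with structure map $m$. Up to equivalence it depends only on the homotopy class of $m$.

### Forms

We use Poincaré $\infty$-categories [CDH1, CDH2]. Such a category $\mathcal C$ has a space $\mathrm{Pn}(\mathcal C)$ of objects with a nondegenerate form. It also has a Grothendieck–Witt space $\mathcal{GW}(\mathcal C)$, which is a grouplike $E_\infty$-space, and there is a natural additive map $\mathrm{Pn}\to\mathcal{GW}$.

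Let $R$ be a commutative ring, $M$ a perfect complex over $R$, and $\epsilon$ a sign. Put

$$B^\epsilon_R(M)=\operatorname{RHom}_R(M\otimes_RM,R),$$

with $C_2$ acting by $\epsilon$ times the swap. The homotopy quadratic and homotopy symmetric Poincaré structures are the source and target of the norm map

$$\mathrm{Nm}\colon\ \Phi^q_\epsilon(M)=B^\epsilon_R(M)_{hC_2}\longrightarrow B^\epsilon_R(M)^{hC_2}=\Phi^s_\epsilon(M).$$

For $\epsilon=-$ the norm factors, naturally in $R$, as

$$\Phi^q_-\to\Phi^{\rm alt}\to\Phi^s_-,$$

where $\Phi^{\rm alt}$ is the genuine $(-1)$-even structure [CDH1, §4.2]. Both maps are equivalences on bilinear parts. If $M$ is a projective module, then $\Omega^\infty\Phi^s_-(M)$ is the discrete group of skew-symmetric forms on $M$, and $\Phi^{\rm alt}(M)$ is its subgroup of alternating forms.

Write $\mathcal C^\pm(R)=(\operatorname{Perf}R,\Phi^s_\pm)$ and $\mathcal C^{\rm alt}(R)=(\operatorname{Perf}R,\Phi^{\rm alt})$. Let $j\colon \mathcal C^{\rm alt}\to\mathcal C^-$ be the forgetful functor, and set

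$$G(R)=\mathcal{GW}(\mathcal C^+(R)),\qquad K(R)=\mathcal{GW}(\mathcal C^{\rm alt}(R)).$$

### Results quoted

**(A) The spectrum $\mathrm{KQ}$** [CHN, Theorem 6.3.1 and §8.1]. It is a commutative ring spectrum with an invertible element $\alpha\in\pi_{8,4}\mathrm{KQ}$. Its underlying motivic space $\Omega^\infty\mathrm{KQ}$ is $G$, with the product induced by the tensor product of forms.

**(B) Group completion** (the weight theorem of Hebestreit and Steimle [HS, §1.2]). Let $\mathrm{Symp}(R)\subset\mathrm{Pn}(\mathcal C^{\rm alt}(R))$ be the groupoid of symplectic bundles over $R$. The map $\mathrm{Symp}(R)\to K(R)$ is a group completion. In other words, $K$ is classical symplectic K-theory.

**(C) The spectrum $\mathrm{KQ}'$** [Ku, Theorems 3.1 and 3.4 and §5], following [PW2, §§8 and 12]. Let $\mathrm{HGr}_k$ be the smooth affine scheme of rank $2k$ symplectic subbundles $\mathcal U_k\subset H^{\perp 2k}$. Put

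$$Y_k=\{-k,\dots,k\}\times\mathrm{HGr}_k,\qquad Y=\operatorname{colim}_kY_k=\mathbb Z\times\mathrm{HGr}.$$

There is a pointed motivic equivalence $\tau\colon Y\simeq K$. Its restriction $\tau_k$ to $Y_k$ is the class $[\mathcal U_k]+(i-k)[H]$ on the $i$-th component.

By definition, $\mathrm{KQ}'$ is a $Q$-spectrum with $Y$ in odd levels and its orthogonal analogue in even levels. On each finite Grassmannian, the structure maps classify the external product of the tautological class with $b$. Composing two of them gives a map $\sigma\colon Y\wedge P\to Y$ with

$$\mathrm{KQ}'\simeq\operatorname{Tel}(Y,\sigma)\wedge Q^{-1},\qquad (\tau\sigma)|_{Y_k\times Q\times Q}=\tau_k\boxtimes\beta .\tag{2}$$

**(D) Two computations in degree zero.**

1. The ring map $\pi_0G(\mathbb Z)\to\pi_0G(\mathbb R)$ is an isomorphism. Both groups are free on $\langle1\rangle$ and $\langle-1\rangle$. See [CDH3, §3.2]; this amounts to the classical computation $L^s_0(\mathbb Z)=\mathbb Z$.
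2. Let $X$ be a smooth affine $\mathbb R$-scheme, and let $GW^\pm(X)$ be its classical Grothendieck groups of symmetric and symplectic bundles. Since $2$ is invertible, $GW^+(X)=\pi_0G(X)$. The external product with $b$ is an isomorphism
$$GW^\pm(X)\xrightarrow{\ \cong\ }\ker\bigl(GW^\mp(X\times Q)\to GW^\mp(X)\bigr).$$
This is the quaternionic projective bundle theorem [PW1, Theorem 8.2] for $\mathrm{HP}^1$ over $\mathbb R$, with the Borel class computed in [PW3, §3].

## 3. Lifting the Bott map

For a commutative ring $R$ put $R'=R\otimes_{\mathbb Z}A$, so that $\operatorname{Spec}R'=\operatorname{Spec}R\times Q$.

Let $V=B^-_A(U)$. This is the ordinary abelian group of bilinear forms on $U$, and the generator $g\in C_2$ acts on it by $\varphi\mapsto-\varphi^t$. The external product of forms is a $C_2$-equivariant map

$$B^\epsilon_R(M)\otimes_{\mathbb Z}V\longrightarrow B^{-\epsilon}_{R'}(M\boxtimes U),\tag{3}$$

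natural in the pair $(R,M)$. Insert the invariant element $\omega\colon\mathbb Z\to V$ and take homotopy fixed points. This gives the Poincaré functors "tensor with $(U,\omega)$",

$$t\colon\mathcal C^\epsilon(R)\to\mathcal C^{-\epsilon}(R').$$

**Lemma 1.** *There is a Poincaré functor $\tilde t\colon\mathcal C^+(R)\to\mathcal C^{\rm alt}(R')$ with $j\tilde t\simeq t$, naturally in $R$.*

*Proof.* Restrict the form $\psi$ of (1) to $U\subset H\perp H$. Then $\omega=(1+g)\psi$ in $V$. So $\omega\colon\mathbb Z\to V$ factors equivariantly as

$$\mathbb Z\xrightarrow{\ 1+g\ }\mathbb Z[C_2]\xrightarrow{\ 1\mapsto\psi\ }V.$$

By (3), the product with $\omega$ therefore factors equivariantly as

$$B^+_R(M)\longrightarrow I(M)\longrightarrow B^-_{R'}(M\boxtimes U),\qquad I(M)=B^+_R(M)\otimes_{\mathbb Z}\mathbb Z[C_2].$$

The $C_2$-object $I(M)$ is induced, so its norm map is an equivalence. Define $\tilde t$ to be the functor $M\mapsto M\boxtimes U$, together with the transformation

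$$\Phi^s_+(M)\to I(M)^{hC_2}\xrightarrow{\ \mathrm{Nm}^{-1}\ }I(M)_{hC_2}\to\Phi^q_-(M\boxtimes U)\to\Phi^{\rm alt}(M\boxtimes U).$$

Every arrow is natural in $(R,M)$, because $\psi$ is fixed once and for all. Naturality of the norm gives $j\tilde t\simeq t$. In particular, $\tilde t$ and $t$ agree on bilinear parts. So $\tilde t$ preserves the duality, that is, it is a Poincaré functor. ∎

## 4. Interleaving

Let $F$ be a presheaf of grouplike $E_\infty$-spaces, and put $F^Q(R)=F(R')$. The base point of $Q$ gives a splitting $F^Q\simeq F\times\Omega_QF$, natural in $F$. The projection to $\Omega_QF$ subtracts from a section its value at the base point. In the same way, $\Omega_PF=\Omega_Q^2F$ is a natural direct factor of $F^{Q\times Q}$.

Tensoring with $W$ defines an additive map $G\to G^{Q\times Q}$. It also preserves symplectic bundles, so by (B) it defines an additive map $K\to K^{Q\times Q}$. Project these maps to $\Omega_P$ and take adjoints to obtain

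$$\mu_G\colon G\wedge P\to G,\qquad \mu_K\colon K\wedge P\to K.$$

The bundle $U$ restricts to $H$ at the base point. Hence both maps are multiplication by

$$[U\boxtimes U]-[U\boxtimes H]-[H\boxtimes U]+[H\boxtimes H]=\beta .$$

**Proposition 2.** $\operatorname{Tel}(G,\mu_G)\simeq\operatorname{Tel}(K,\mu_K)\wedge Q^{-1}$.

*Proof.* The Poincaré functors $\tilde t$ and $tj$ induce additive maps $G\to K^Q$ and $K\to G^Q$. We claim that both composites, $G\to G^{Q\times Q}$ and $K\to K^{Q\times Q}$, are given by tensoring with $W$.

The first composite is induced by $tj\tilde t\simeq tt$, which is tensoring with $W$.

The second is induced by $\tilde t\,tj$. This functor preserves projective modules. By (B), its effect on $K$ is therefore the group completion of its restriction $\mathrm{Symp}(R)\to\mathrm{Symp}(R'')$. Now $j$ embeds $\mathrm{Symp}(R'')$ in $\mathrm{Pn}(\mathcal C^-(R''))$ as a union of components, since being alternating is a property of a skew-symmetric form on a projective module. So it suffices to identify the restriction after applying $j$. There we have $j\tilde t\,tj\simeq ttj$, which is tensoring with $W$. This identification is natural in $R$ and compatible with orthogonal sums, so the claim follows.

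Project the maps $G\to K^Q$ and $K\to G^Q$ to $\Omega_Q$ and take adjoints. We obtain

$$v\colon G\wedge Q\to K,\qquad u\colon K\wedge Q\to G.$$

The projection commutes with additive maps, so the claim gives

$$u\circ(v\wedge Q)\simeq\mu_G,\qquad v\circ(u\wedge Q)\simeq\mu_K .$$

Now consider the following sequence in $\mathrm{SH}(\mathbb Z)$:

$$G\xrightarrow{\,v\,}K\wedge Q^{-1}\xrightarrow{\,u\,}G\wedge Q^{-2}\xrightarrow{\,v\,}K\wedge Q^{-3}\xrightarrow{\,u\,}\cdots .$$

Its even terms have colimit $\operatorname{Tel}(G,\mu_G)$. Its odd terms have colimit $\operatorname{Tel}(K,\mu_K)\wedge Q^{-1}$. Both subsequences are cofinal. ∎

## 5. Identifying the two telescopes

**Lemma 3.** $\operatorname{Tel}(G,\mu_G)\simeq\mathrm{KQ}$.

*Proof.* By (A), the class $\beta$ lies in $\pi_0(\Omega_PG)(\mathbb Z)=\pi_{8,4}\mathrm{KQ}$, and $\beta=c\alpha$ for some $c\in\pi_0G(\mathbb Z)$. We show that $c$ is a unit.

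Extend scalars to $\mathbb R$. By (D2), applied twice, $\pi_0(\Omega_PG)(\mathbb R)$ is a free $\pi_0G(\mathbb R)$-module with basis $\beta_{\mathbb R}$. Write $\alpha_{\mathbb R}=d\beta_{\mathbb R}$. Then $\beta_{\mathbb R}=c_{\mathbb R}d\,\beta_{\mathbb R}$, so $c_{\mathbb R}d=1$. By (D1), $c$ is a unit.

Multiplication by $\beta$ is therefore an equivalence $\mathrm{KQ}\wedge P\to\mathrm{KQ}$. Its iterates identify the $P$-spectrum $\bigl(\Omega^\infty(\mathrm{KQ}\wedge P^{n})\bigr)_{n\ge0}$, which represents $\mathrm{KQ}$, with $(G,G,\dots)$. Under this identification the structure maps are multiplication by $\beta$, which is $\mu_G$. ∎

**Lemma 4.** $\operatorname{Tel}(Y,\sigma)\simeq\operatorname{Tel}(K,\mu_K)$.

*Proof.* Identify the motivic space $K$ with $Y$ by means of $\tau$. By (2), the maps $\sigma$ and $\mu_K$ have the same restriction $\tau_k\boxtimes\beta$ to $Y_k\times Q\times Q$. Their target is a grouplike $E_\infty$-object, so maps from the smash product form a direct factor of maps from the product. Hence $\sigma$ and $\mu_K$ are homotopic on $Y_k\wedge P$ for every $k$.

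The standard argument that phantom maps do not affect a telescope now applies. Write $T$ and $T'$ for the two telescopes, and $E_n=Y\wedge P^{-n}$ for their common terms. A map from a compact object $Z\in\mathrm{SH}(\mathbb Z)$ to $E_n$ factors through some $Y_k\wedge P^{-n}$. So $\sigma$ and $\mu_K$ induce the same map $[Z,E_n]\to[Z,E_{n+1}]$. Passing to colimits gives an isomorphism

$$\theta\colon[Z,T]\cong[Z,T'],$$

natural in the compact object $Z$.

Next, $T$ is a sequential colimit of compact objects $Z_r$. Indeed, each $E_n$ is the colimit of the compact objects $E_{n,k}=Y_k\wedge P^{-n}$. By compactness we can pass to subsequences, successively in $n$, so that each map $E_n\to E_{n+1}$ defining $T$ comes from a map of sequences $E_{n,\bullet}\to E_{n+1,\bullet}$. Then take $Z_r=E_{r,r}$.

The classes $\theta(Z_r\to T)\in[Z_r,T']$ are compatible. By the Milnor sequence they come from a map $f\colon T\to T'$. Every map from a compact object to $T$ factors through some $Z_r$, so $f$ induces $\theta$. Since $\mathrm{SH}(\mathbb Z)$ is compactly generated, $f$ is an equivalence. ∎

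**Proof of the Theorem.** Apply (2), Lemma 4, Proposition 2 and Lemma 3 in turn:

$$\mathrm{KQ}'\simeq\operatorname{Tel}(Y,\sigma)\wedge Q^{-1}\simeq\operatorname{Tel}(K,\mu_K)\wedge Q^{-1}\simeq\operatorname{Tel}(G,\mu_G)\simeq\mathrm{KQ}.$$

Pulling back along $S\to\operatorname{Spec}\mathbb Z$ gives $\mathrm{KQ}'_S\simeq\mathrm{KQ}_S$. ∎
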